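\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\td}{teardrop}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the teardrop theorem for numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a Hilbert-space operator of numerical radius at most one,
and let $f$ belong to the closed unit ball of the disk algebra.
Drury's teardrop theorem places the numerical range of $f(T)$
in the convex hull of the closed unit disk and the closed disk
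of radius $1-|f(0)|^2$ about $f(0)$.
The case $f(0)=0$ is the Berger--Stampfli theorem.

We give a short, self-contained proof of the teardrop theorem.
An argument of Kato yields every supporting line of the teardrop
that touches the unit circle. The other supporting lines follow from these
on treating $f(0)$ as a variable and applying the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $H$.
Its \emph{numerical range} and \emph{numerical radius} are
\[
W(T):=\{\langle Tx,x\rangle:\|x\|=1\}
\qquad\text{and}\qquad
w(T):=\sup_{z\in W(T)}|z|.
\]
We need only two standard facts about them, both found in \cite{GR97}:
the spectral radius of $T$ is at most $w(T)$, and $\|T\|\le 2w(T)$.
We write $\Re T:=(T+T^*)/2$.
The open unit disk is denoted by $\DD$ and its boundary by $\TT$.
The disk algebra $A(\DD)$ consists of the continuous functions on
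$\overline{\DD}$ that are holomorphic in $\DD$.

Suppose that $w(T)\le1$, and that $f\in A(\DD)$ satisfies $\|f\|_\infty\le1$.
Where can $W(f(T))$ lie?
If $f(0)=0$, then it stays in $\overline{\DD}$.
This is the theorem of Berger and Stampfli \cite{BS67},
found independently by Kato \cite{Ka65}.
For a general value $\alpha=f(0)$, Drury \cite{Dr08} showed that
$\overline{\DD}$ should be replaced by
\[
\td(\alpha):=\conv\bigl(\overline{\DD}\cup\overline{D}(\alpha,1-|\alpha|^2)\bigr),
\]
where $\overline{D}(c,r):=\{z:|z-c|\le r\}$.

Drury's proof has three stages.
The Berger--Stampfli theorem reduces the problem to disk automorphisms.
Next, one finds the pairs $(t,s)$ for which $w(T)\le1$ implies
\begin{equation}\label{E:quadratic}
I+t(T+T^*)+sT^*T\ge0.
\end{equation}
Lastly, each of the two families of half-planes bounding the teardrop
is converted, by a separate calculation, into a family of inequalities
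\eqref{E:quadratic}.
For the second stage Drury relied on the model theory of
Dritschel and Woerdeman \cite{DW97}.
Klaja, Mashreghi and Ransford \cite{KMR16} replaced this by a local estimate
for $\|Tx\|$, and they proved the Berger--Stampfli theorem by approximation
with Blaschke products.
Schwenninger and de Vries \cite[Theorem~2.2]{SV24},
in work on norm bounds for $\rho$-contractions,
obtained the hardest case of \eqref{E:quadratic} from the maximum principle.
Recently, Lahwate \cite{La26} recovered the teardrop from a more general theorem
about ellipses, proved by dilation theory on an annulus.

In this note we prove the teardrop theorem without using \eqref{E:quadratic},
the local estimate or the Berger--Stampfli theorem.
In \S\ref{S:halfplane} we run Kato's argument without assuming that $\alpha=0$.
It gives $\Re f(T)\le I$ whenever $\alpha$ lies outside the disk $|a-1/2|<1/2$.
In \S\ref{S:teardrop} we handle the inside of this disk by the maximum principle,
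using the same harmonic function as Schwenninger and de Vries.
Both tools are thus known. Our contribution is the observation that the first
supplies exactly the boundary estimate needed for the second,
and that the two conclusions together are the support function of the teardrop,
so that no further calculation is required.
Some complements are collected in \S\ref{S:conclusion}.

\section{A mapping theorem for a half-plane}\label{S:halfplane}

Throughout this section $w(T)<1$.
Then $T$ has spectral radius less than $1$, so $\sum_n\|T^n\|<\infty$.
Substituting $T$ into the Taylor series of $h$ therefore defines a continuous
unital homomorphism $h\mapsto h(T)$ on $A(\DD)$.

\begin{theorem}\label{T:halfplane}
Let $w(T)<1$, let $f\in A(\DD)$ with $\|f\|_\infty<1$, and put $\alpha:=f(0)$.
If $\Re\alpha\le|\alpha|^2$, then $\Re f(T)\le I$.
\end{theorem}

For an invertible operator $S$ we have $\Re S=S^*\Re(S^{-1})S$, and hence
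\begin{equation}\label{E:inverse}
\Re S\ge0\iff\Re(S^{-1})\ge0.
\end{equation}
We use this twice, first in the following lemma of Kato \cite{Ka65}.

\begin{lemma}\label{L:Kato}
Let $w(T)<1$, and let $h\in A(\DD)$ with $\Re h\ge0$.
Then $\Re h(T)\ge-(\Re h(0))I$.
\end{lemma}

\begin{proof}
Write $h(z)=\sum_{n\ge0}h_nz^n$, and let $m$ be normalized arc length on $\TT$.
The $n$-th Fourier coefficient of $2\Re h=h+\overline{h}$ is $h_n$ if $n\ge1$,
and $h_0+\overline{h_0}$ if $n=0$.
Integrating the series
$(I-\overline{\zeta}T)^{-1}=\sum_{n\ge0}\overline{\zeta}{}^nT^n$
term by term, we get
\begin{equation}\label{E:Herglotz}
h(T)+\overline{h(0)}I
=2\int_\TT(\Re h(\zeta))\,(I-\overline{\zeta}T)^{-1}\,dm(\zeta).
\end{equation}
Since $\Re(I-\overline{\zeta}T)\ge0$,
the integrand has nonnegative real part by \eqref{E:inverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:halfplane}]
The lemma applies to $h:=(1+f)/(1-f)$. As $1+h=2/(1-f)$, it gives
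\[
2\Re\bigl((I-f(T))^{-1}\bigr)
\ge(1-\Re h(0))I
=\frac{2(|\alpha|^2-\Re\alpha)}{|1-\alpha|^2}\,I\ge0.
\]
By \eqref{E:inverse}, we conclude that $\Re(I-f(T))\ge0$.
\end{proof}

\section{Teardrops and the maximum principle}\label{S:teardrop}

We come now to Drury's theorem, in the form given in \cite[Theorem~4.1]{KMR16}.
As in that paper, when $w(T)=1$ the operator $f(T)$ means the norm limit of
$f(rT)$ as $r\to1^-$. The existence of this limit is part of what we prove.

\begin{theorem}\label{T:teardrop}
Let $T$ be a bounded operator on a complex Hilbert space with $w(T)\le1$,
and let $f\in A(\DD)$ with $\|f\|_\infty\le1$. Then
\[
W(f(T))\subset\td(f(0)).
\]
\end{theorem}

The largest modulus of a point of $\td(\alpha)$ is $1+|\alpha|-|\alpha|^2$.
So the theorem contains the following bound,
whose case $f(0)=0$ is the Berger--Stampfli theorem.

\begin{corollary}
For $T$ and $f$ as above, $w(f(T))\le1+|f(0)|-|f(0)|^2\le5/4$.
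\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:teardrop}]
Put $\alpha:=f(0)$. It is enough to establish, for all $T$ and $f$ as in the
statement, the single inequality
\begin{equation}\label{E:support}
\Re f(T)\le\max\bigl\{1,\ \Re\alpha+1-|\alpha|^2\bigr\}\,I.
\end{equation}
Indeed, applied to $\omega f$ with $\omega\in\TT$, it bounds $\Re(\omega z)$
on $W(f(T))$ by $\max\{1,\Re(\omega\alpha)+1-|\alpha|^2\}$.
This number is the maximum of $\Re(\omega z)$ on $\td(\alpha)$,
and a compact convex set is the intersection of its supporting half-planes.

Assume to begin with that $w(T)<1$ and $\|f\|_\infty<1$.
Theorem~\ref{T:halfplane} gives \eqref{E:support} unless $\alpha$ belongs to the disk
\[
\Delta:=\{a\in\CC:|a|^2<\Re a\}=\{a\in\CC:|a-1/2|<1/2\}.
\]
So let $\alpha\in\Delta$.
The function $g:=(f-\alpha)/(1-\overline{\alpha}f)\in A(\DD)$
satisfies $g(0)=0$ and $\|g\|_\infty<1$. For $a\in\DD$, define
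\[
f_a:=\frac{a+g}{1+\overline{a}g}=a+(1-|a|^2)\frac{g}{1+\overline{a}g}.
\]
Then $\|f_a\|_\infty<1$ and $f_a(0)=a$, while $f_\alpha=f$.
Fixing a unit vector $x$, we have
\begin{equation}\label{E:u}
\Re\langle f_a(T)x,x\rangle=\Re a+(1-|a|^2)u(a),
\end{equation}
where
\[
u(a):=\Re\sum_{n\ge0}(-\overline{a})^n\langle g^{n+1}(T)x,x\rangle.
\]
Because $\|g\|_\infty<1$, this power series in $\overline{a}$ has radius of
convergence greater than~$1$.
Thus $u$ is harmonic on a neighborhood of $\overline{\DD}$.

If $a\in\partial\Delta\setminus\{1\}$, then $\Re a=|a|^2<1$.
Theorem~\ref{T:halfplane} therefore applies to $f_a$, and \eqref{E:u} gives
\[
|a|^2+(1-|a|^2)u(a)\le1,
\qquad\text{that is,}\qquad u(a)\le1.
\]
By continuity $u\le1$ on all of $\partial\Delta$,
and so $u(\alpha)\le1$ by the maximum principle.
Taking $a=\alpha$ in \eqref{E:u}, we obtain \eqref{E:support}.

It remains to remove the two strict inequalities.
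To allow $\|f\|_\infty=1$, apply \eqref{E:support} to $rf$ and let $r\to1^-$.
To allow $w(T)=1$, apply it to $rT$ and let $r\to1^-$.
That $f(rT)$ converges is seen much as in \cite{KMR16}.
If $w(S)<1$ and $k\in A(\DD)$, then \eqref{E:support},
applied to scalar multiples of $k$, gives
$\|k(S)\|\le2w(k(S))\le4\|k\|_\infty$.
Hence, for $0<r\le s<1$, taking $S:=sT$, we have
\[
\|f(sT)-f(rT)\|\le4\max_{|z|\le1}|f(z)-f(rz/s)|,
\]
which tends to $0$ as $r,s\to1^-$ by the uniform continuity of $f$.
\end{proof}

\begin{remark}
When $f(0)=0$ the maximum principle is not called upon,
and what is left is Kato's proof of the Berger--Stampfli theorem.
The harmonic function in the proof of \cite[Theorem~2.2]{SV24},
taken with $\rho=2$ and the operator $-g(T)$, is $1-u((1+z)/2)$.
There it serves to pass from one quadratic operator inequality to another.
Here \eqref{E:u} ties it directly to the numerical range,
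both on $\partial\Delta$ and inside $\Delta$.
\end{remark}

\section{Concluding remarks}\label{S:conclusion}

\subsection{Why the maximum principle loses nothing}
Take $\alpha\in\DD$ and
\[
f(z):=\frac{\alpha+z}{1+\overline{\alpha}z},
\qquad
T:=\begin{pmatrix}0&2\\0&0\end{pmatrix},
\]
the usual extremal example, for which $W(T)=\overline{\DD}$.
Here $g(z)=z$ and $T^2=0$, so the series defining $u$ reduces to its constant term.
Correspondingly $f(T)=\alpha I+(1-|\alpha|^2)T$,
and $W(f(T))$ fills the smaller disk of the teardrop.

\subsection{The local inequality}
The local estimate of \cite[Theorem~3.1]{KMR16} played no part above,
but it too comes quickly from the maximum principle.
The proof below is essentially known. Its first half is a variant of
\cite[Theorem~2.2]{SV24}, and its second half is the optimization in
\cite[Theorem~2.1]{LI26}.

\begin{proposition}
Let $w(T)\le1$ and $\|x\|\le1$. Then
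\[
\|Tx\|^2\le2+2\sqrt{1-|\langle Tx,x\rangle|^2}.
\]
\end{proposition}

\begin{proof}
For $z\in\TT$ and $y\in H$,
\[
\|2y-zTy\|^2-\|Ty\|^2=4\bigl(\|y\|^2-\Re(z\langle Ty,y\rangle)\bigr)\ge0.
\]
Thus $T(2I-zT)^{-1}$, which is holomorphic for $|z|<2$,
has norm at most $1$ on $\TT$, and hence on $\overline{\DD}$.
In particular, $\|Tx\|\le\|2x-zTx\|$ for $|z|\le1$.

Put $p:=\langle Tx,x\rangle$ and $q:=\|Tx\|^2$.
There is nothing to prove if $q\le2$.
Otherwise we may take $z:=2\overline{p}/q$, which gives $q\le4-4|p|^2/q$.
This is the same as $(q-2)^2\le4(1-|p|^2)$.
\end{proof}

\subsection{Extension to $\rho$-contractions}
Let $\rho>1$. An operator $T$ with spectrum in $\DD$ is a
\emph{$\rho$-contraction} precisely when
\begin{equation}\label{E:rho}
2\Re\bigl((I-\overline{\zeta}T)^{-1}\bigr)\ge(2-\rho)I
\qquad(\zeta\in\TT);
\end{equation}
see \cite[Proposition~2.1]{SV24}. The case $\rho=2$ corresponds to $w(T)\le1$.
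Teardrops for these classes, with $\rho\le2$, are studied in \cite[\S3]{LI26}
by means of the Davis--Wielandt shell.
Our argument applies to every $\rho>1$ with only a change of constants.

\begin{proposition}
Let $T$ be a $\rho$-contraction with spectrum in $\DD$,
let $f\in A(\DD)$ with $\|f\|_\infty\le1$, and put $\alpha:=f(0)$. Then
\[
W(f(T))\subset
\conv\Bigl(\overline{\DD}\cup
\overline{D}\bigl(\alpha,\tfrac{\rho}{2}(1-|\alpha|^2)\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
As before, it suffices to treat $\|f\|_\infty<1$ and to prove \eqref{E:support}
with $1-|\alpha|^2$ replaced by $\rho(1-|\alpha|^2)/2$.
Formula \eqref{E:Herglotz} still holds, and with \eqref{E:rho} it gives
$\Re h(T)\ge(1-\rho)(\Re h(0))I$ whenever $\Re h\ge0$.
The proof of Theorem~\ref{T:halfplane} then shows that $\Re f(T)\le I$
if $(\rho-1)(1-|\alpha|^2)\le|1-\alpha|^2$, that is, if $\alpha$ lies outside
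\[
\Delta_\rho:=\{a:2(1-\Re a)<\rho(1-|a|^2)\}=\{a:|a-1/\rho|<1-1/\rho\}.
\]
Applying this to $f_a$ and using \eqref{E:u}, we get $u\le\rho/2$ on
$\partial\Delta_\rho\setminus\{1\}$, and hence throughout $\Delta_\rho$.
By \eqref{E:u} again, this settles the case $\alpha\in\Delta_\rho$.
\end{proof}

\end{document}
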